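\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm\alph{enumi})}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\inn}{\operatorname{inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\F}{\mathbb F}
\newcommand{\Sy}{\mathcal S}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Iterated Sylow subgroups of automorphism groups of $p$-groups}
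\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-groups, automorphism groups, automorphism towers, divisibility problem}

\begin{abstract}
For a finite $p$-group $P$ let $\Sy(P)$ be a Sylow $p$-subgroup of $\Aut(P)$. We determine the long-term behaviour of the sequence $P,\Sy(P),\Sy^2(P),\ldots$ for every $p$ and every $P$. The only non-trivial group that can occur twice in such a sequence is the unitriangular group $\UT_3(p)$. In particular, this is the only non-trivial $p$-group isomorphic to a Sylow $p$-subgroup of its automorphism group. If $P$ is non-cyclic of order at least $p^4$, then the orders in the sequence tend to infinity. Thus the divisibility conjecture, which Gonz\'alez-S\'anchez \& Jaikin-Zapirain (2015) disproved, holds after iteration. Periodic sequences were previously understood only when all the automorphism groups involved are themselves $p$-groups.
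\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent Every group maps to its automorphism group, and it is an old problem to describe what happens when this step is repeated. Wielandt \cite{Wie39} proved that the process becomes stationary for a finite group with trivial centre. Groups of prime power order lie at the other extreme: the centre is lost in each step, and it is not clear how much the outer automorphisms give back. We begin with two lines of earlier work and then state the problem solved here. All groups in this paper are finite and $p$ is a prime.
\smallskip

\noindent{\bf Automorphism sequences.}
Scott asked in 1964 whether the sequence $G,\Aut(G),\Aut^2(G),\ldots$ is always eventually periodic up to isomorphism, see Hamkins \cite{Ham98}. A related question is whether the dihedral group $D_8$ is the only non-trivial $p$-group isomorphic to its automorphism group, see Mann \cite{Man99} and \cite[Problem 15.29]{Kou}. Cutolo \cite{Cut06} confirmed this for several classes, among them the groups of class $2$, of coclass at most $3$, or with centre of order $p$. Ochoa \cite{Och26} studied the equation $G\cong\Aut(G)$ for central extensions of centreless groups. The closest work to ours is the recent preprint \cite{Per26}, which rules out non-trivial periods for all finite groups. Its core \cite[Theorem 2.1]{Per26} deals with periodic sequences of $p$-groups in which each term is the \emph{full} automorphism group of the previous one.
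\smallskip

\noindent{\bf Orders of automorphism groups.}
The divisibility conjecture stated that $|P|$ divides $|\Aut(P)|$ for every non-cyclic $p$-group $P$ of order at least $p^3$. Otto \cite{Ott66} proved it for abelian groups and Faudree \cite{Fau68} for groups of class $2$. Gonz\'alez-S\'anchez \& Jaikin-Zapirain \cite{GJ15} disproved it by constructing, for every $p$, non-abelian $p$-groups with $|\Aut(P)|<|P|$. For $p\geq 7$, Gan, Omirov \& Ruan \cite{GOR26} found non-trivial $p$-groups with $|\Aut(P)|=|P|$.
\smallskip

\noindent{\bf Sylow sequences.}
The automorphism group of a $p$-group need not be a $p$-group. To stay within the class of $p$-groups, we write $\Sy(P)$ for a Sylow $p$-subgroup of $\Aut(P)$. It contains $\Inn(P)$ and is unique up to isomorphism, and the divisibility conjecture reads $|\Sy(P)|\geq|P|$. We call
\[P,\quad \Sy(P),\quad \Sy^2(P)=\Sy(\Sy(P)),\quad\ldots\]
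the \emph{Sylow sequence} of $P$. Let $\UT_n(p)$ be the group of upper unitriangular $n\times n$ matrices over $\F_p$. Then $\Sy(\UT_3(p))\cong\UT_3(p)$ for every $p$, and the case $p=2$ is the isomorphism $\Aut(D_8)\cong D_8$. The questions above therefore have the following $p$-local forms, which to our knowledge have been open for every prime.

\begin{problem}\label{prob}
Which $p$-groups are isomorphic to a Sylow $p$-subgroup of their automorphism group? Which $p$-groups have an eventually periodic Sylow sequence?
\end{problem}

We solve Problem \ref{prob} completely. We do not answer Scott's original question, which concerns full automorphism groups.

\section{Main results}

\noindent Our first theorem determines the fixed points of $\Sy$ and shows that there are no longer cycles.

\begin{theorem}\label{thmPer}
Let $P$ be a $p$-group and $k\geq 1$. Then $\Sy^k(P)\cong P$ if and only if $P=1$ or $P\cong\UT_3(p)$.
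\end{theorem}

Call a $p$-group \emph{small} if it has order at most $p^3$, or is cyclic of odd order, or is cyclic of order $16$. The second theorem shows that these are the only groups with a bounded Sylow sequence. Both theorems are proved in Section \ref{secPer}.

\begin{theorem}\label{thmDiv}
Let $P$ be a $p$-group.
\begin{enumerate}
\item If $P$ is small, then its Sylow sequence reaches $1$ or $\UT_3(p)$.
\item If $P$ is not small, then the groups $\Sy^n(P)$ are pairwise non-isomorphic and $|\Sy^n(P)|\to\infty$.
\end{enumerate}
\end{theorem}

In particular, if $P$ is non-cyclic of order at least $p^3$, then $|P|$ divides $|\Sy^n(P)|$ for all large $n$.

The examples in \cite{GJ15} show that the order can drop along a Sylow sequence. Our third theorem provides quantities that cannot drop; which one to use depends on the centre. We write $\rk(G)$ for the largest rank of an elementary abelian $p$-subgroup of $G$. Part a) is proved in Section \ref{secElem} and part b) in Section \ref{secRank}.

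\begin{theorem}\label{thmMono}
Let $P$ be a $p$-group of order at least $p^4$.
\begin{enumerate}
\item If $Z(P)$ is elementary abelian, then so is $Z(\Sy^n(P))$ for all $n$, and
\[|\Sy(P)|\leq|\Sy^2(P)|\leq|\Sy^3(P)|\leq\cdots.\]
Each value $p^m$ occurs at most $2+\log_2 m$ times in this sequence.
\item If $Z(P)$ is not elementary abelian, then $\rk(\Sy(P))\geq\rk(P)$.
\end{enumerate}
\end{theorem}

\begin{remark}
a) Suppose that all groups $\Aut^n(P)$ are $p$-groups. Then they form the Sylow sequence of $P$, and Theorem \ref{thmPer} specialises to the situation treated in \cite[Theorem 2.1]{Per26}. We claim no novelty for this case, and we use no result of \cite{Per26}.

b) The rank in Theorem \ref{thmMono}b) need not increase strictly: for odd $p$ we have $\Sy(C_{p^{n+1}})\cong C_{p^n}$. Section \ref{secPer} shows that a cyclic section would shrink in the same way along any periodic sequence with non-elementary centres.
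\end{remark}

\section{Preliminaries}\label{secPrel}

\noindent This section contains an estimate for cohomology groups, the standard passage from cocycles to automorphisms, and the Sylow sequences of small groups. Groups act on the left, $[x,y]=xyx^{-1}y^{-1}$, and $\inn(y)$ is the automorphism $g\mapsto ygy^{-1}$. The minimal number of generators of $Q$ is $d(Q)$. Further notation is listed in Appendix \ref{appNot}.
\smallskip

\noindent{\bf Cohomology.}
If $Q=Q_1\times Q_2$ acts on an abelian group $A$ and $Q_2$ acts trivially, then restriction gives
\begin{equation}\label{eqProd}
Z^1(Q,A)\cong Z^1(Q_1,A)\times\Hom(Q_2,A^Q).
\end{equation}
For a $p$-group $Q$ and a non-zero finite $\F_pQ$-module $M$ we define
\[\eps(Q,M)=\dim H^1(Q,M)-\dim H^0(Q,M)=\dim Z^1(Q,M)-\dim M.\]
The next lemma rests on a module version of the Reidemeister--Schreier count of generators and relations.

\begin{lemma}\label{lemEps}
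Let $Q$ and $M$ be as above.
\begin{enumerate}
\item If $U\leq C_Q(M)$, then $\eps(Q,M)\geq (d(U)-1)\dim M/|Q:U|$. Hence $\eps(Q,M)\geq0$ if $C_Q(M)\ne1$.
\item If $\eps(Q,M)<0$ and $\dim M\leq|Q|$, then $M\cong\F_pQ$.
\item If $\eps(Q,M)=0$ and $C_Q(M)\neq1$, then $C_Q(M)$ is cyclic, and $M$ is a free module for every subgroup of order $p$ that is not contained in $C_Q(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\to M\to J^0\to J^1$ be the start of a minimal injective resolution, so $J^i$ is free of rank $h^i=\dim H^i(Q,M)$. For any $U\leq Q$, its restriction to $U$ is the start of an injective resolution, and $(J^i)^U$ has dimension $h^i|Q:U|$. The kernel of $(J^0)^U\to(J^1)^U$ is $H^0(U,M)$, and the cokernel contains $H^1(U,M)$. Therefore
\begin{equation}\label{eqSub}
\eps(U,M)\leq|Q:U|\,\eps(Q,M).
\end{equation}
If $U$ acts trivially, then $\eps(U,M)=(d(U)-1)\dim M$, and a) follows.

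In b) we have $|Q|\geq\dim M\geq\dim J^0-\dim J^1\geq|Q|$. Thus $J^0\to J^1$ is onto. It splits, so $M$ is free of dimension $|Q|$.

In c) the group $C_Q(M)$ is cyclic by a). Choose $b\in C_Q(M)\cap Z(Q)$ of order $p$. If $x\notin C_Q(M)$ has order $p$, then \eqref{eqProd} gives $\eps(\langle x\rangle\times\langle b\rangle,M)=\dim H^1(\langle x\rangle,M)$. This is $0$ by \eqref{eqSub}, so $M$ is free over $\langle x\rangle$.
\end{proof}

We also use two theorems of Gasch\"utz \cite{Gas65,Gas66}.
\begin{itemize}
\item[(G1)] If a $p$-group $Q$ acts on an abelian $p$-group $A$ with $H^1(Q,A)=0$, then $H^2(Q,A)=0$.
\item[(G2)] If $P$ is a non-abelian $p$-group, then $p$ divides $|\Aut(P):\Inn(P)|$.
\end{itemize}
\smallskip

\noindent{\bf Automorphisms.}
Let $P$ be a $p$-group. An endomorphism that induces the identity on $P/\Phi(P)$ is an automorphism. These automorphisms form a normal $p$-subgroup of $\Aut(P)$, see \cite[III.3]{Hup67}, so they lie in every Sylow $p$-subgroup.

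Let $M$ and $L$ be normal subgroups of $P$ with $M$ abelian and $L\leq C_P(M)$. We regard $c\in Z^1(P/L,M)$ as a function on $P$ and set
\[\alpha_c(g)=c(g)g.\]
The maps $\alpha_c$ are exactly the endomorphisms that are trivial on $L$ and on $P/M$. We denote by $D(L,M)$ the group of automorphisms among them. If $M\leq L$, then $c\mapsto\alpha_c$ is an isomorphism $Z^1(P/L,M)\to D(L,M)$. The following facts are immediate from the definitions; for (A3) compare $c(gh)$ with $c(hg)$.
\begin{itemize}
\item[(A1)] We have $\inn(y)\in D(L,M)$ if and only if $y\in C_P(L)$ and $[y,P]\leq M$. The corresponding cocycle is $g\mapsto[y,g]$.
\item[(A2)] An automorphism $\alpha_c$ commutes with $\inn(g)$ if and only if $c(g)\in Z(P)$.
\item[(A3)] If $g\in C_P(M)$ and $gL$ is central in $P/L$, then $c(g)\in Z(P)$ for all $c\in Z^1(P/L,M)$.
\end{itemize}
An automorphism centralises $\Inn(P)$ if and only if it has the form $g\mapsto\theta(g)g$ with $\theta\in\Hom(P,Z(P))$.
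\smallskip

\noindent{\bf Small groups.}
Part a) of the next lemma is Theorem \ref{thmDiv}a); see also Appendix \ref{appEx}.

\begin{lemma}\label{lemSmall}
Let $P$ be a $p$-group.
\begin{enumerate}
\item If $P$ is non-cyclic of order $p^3$, then $\Sy(P)\cong\UT_3(p)$. The Sylow sequence of every small group reaches $1$ or $\UT_3(p)$.
\item If $P$ is not small, then $\Sy(P)$ is non-cyclic of order at least $p^4$, and so is not small.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The first claim is clear for $C_p^3$. In the other cases $\Phi(P)$ has order $p$ and $V=P/\Phi(P)$ has rank $2$. The automorphisms trivial on $V$ form the group $\Hom(V,\Phi(P))\cong C_p^2$. There is also an automorphism of order $p$ that is non-trivial on $V$. For $D_8$ swap two generating involutions, and for $Q_8$ swap two generators. For the remaining groups use $a\mapsto ab$, $b\mapsto b$, where $P=\langle a,b\rangle$ and $b^p=1$. Hence $\Sy(P)$ is a non-abelian split extension $C_p^2\rtimes C_p$, that is, $\UT_3(p)$.

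For the second claim, note that $\Sy(C_p^2)\cong C_p$, and that $\Sy(C_{p^{n+1}})\cong C_{p^n}$ for odd $p$. The automorphism groups of $C_2$, $C_4$, $C_8$ and $C_{16}$ are $1$, $C_2$, $C_2^2$ and $C_2\times C_4$.

b) If $P$ is cyclic, then $|P|=2^n$ with $n\geq5$ and $\Sy(P)\cong C_2\times C_{2^{n-2}}$. So let $P$ be non-cyclic of order at least $p^4$. If $P$ has class at most $2$, then $|P|$ divides $|\Sy(P)|$ by \cite{Ott66,Fau68}. Otherwise $|\Inn(P)|\geq p^3$, and $|\Sy(P)|\geq p^4$ by (G2).

It remains to find a non-cyclic subgroup of $\Sy(P)$. If $P$ is non-abelian, take $\Inn(P)$. If $P$ is elementary abelian, take $\Sy(P)\cong\UT_{d(P)}(p)$ itself. In the remaining case take $D(\Phi(P),\Omega_1(\Phi(P)))$.
\end{proof}

\section{Groups with elementary abelian centre}\label{secElem}

\noindent The aim of this section is the following proposition, from which Theorem \ref{thmMono}a) follows. The point is that $\Sy(X)$ has a normal subgroup, namely $\Inn(X)$, whose centraliser is known. This allows us to decide which of the automorphisms $\alpha_c$ of $\Sy(X)$ are inner.

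\begin{proposition}\label{propOrder}
Let $X$ be a $p$-group of order at least $p^4$ with elementary abelian centre, and let $P=\Sy(X)$. Then $Z(P)$ is elementary abelian and $|\Sy(P)|\geq|P|$. If $|X|=|P|=|\Sy(P)|$, then $|Z(\Sy(P))|\geq|Z(P)|^2$.
\end{proposition}

In the next three lemmas, $X$ is a $p$-group with elementary abelian centre $Z$ and Frattini subgroup $\Phi$. We put
\[W(X)=D(Z\Phi,Z)\cong\Hom(X/Z\Phi,Z).\]
This is an elementary abelian normal subgroup of $\Aut(X)$, and it centralises $\Inn(X)$.

\begin{lemma}\label{lemW}
Let $X$ be non-abelian. If $\alpha\in\Aut(X)$ centralises $\Inn(X)$ and a subgroup of index at most $p$ in $W(X)$, then $\alpha\in W(X)$. In particular, $Z(\Sy(X))\leq W(X)$.
\end{lemma}

\begin{proof}
Write $\alpha(g)=\theta(g)g$ with $\theta\in\Hom(X,Z)$. Conjugation by $\alpha$ acts on $\Hom(X/Z\Phi,Z)$ as composition with $\alpha|_Z$. Since $X/Z$ is not cyclic, $X/Z\Phi$ has rank at least $2$. So if $\alpha|_Z\neq1$, then the fixed points have index at least $p^2$. Hence $\theta(Z)=1$. Also $\theta(\Phi)=1$, and the claim follows.
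\end{proof}

\begin{lemma}\label{lemExc}
Let $|X|\geq p^4$.
\begin{enumerate}
\item If $X$ is elementary abelian or extraspecial, then $|\Sy(X)|>|X|$ and $|Z(\Sy(X))|=p$.
\item If $Z\not\leq\Phi$, then $|\Sy(X)|>|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $X\cong C_p^n$, then $\Sy(X)\cong\UT_n(p)$ with $n\geq4$. Let $X$ be extraspecial, so $V=X/Z$ has dimension at least $4$. By Winter \cite{Win72}, the automorphisms trivial on $Z$ induce on $V$ the symplectic group, or the stabiliser of a non-zero vector in it, or (for $p=2$) an orthogonal group. The kernel of this action is $\Inn(X)$. In each case a Sylow $p$-subgroup of the induced group has order at least $p^3$, and its fixed space on $V\cong W(X)$ is a line. The claims follow, the second by Lemma \ref{lemW}.

b) Write $X=X_0\times C$ with $C$ elementary abelian of rank $k\geq1$ and $Z_0=Z(X_0)\leq\Phi(X_0)$. By a) we may assume that $X_0\ne1$. Then $X_0$ is non-abelian, so $d(X_0)\geq2$. The homomorphisms $\theta\colon X\to Z$ with $\theta(C)\leq Z_0$ vanish on $Z_0$, so the maps $g\mapsto\theta(g)g$ form a $p$-subgroup $Y$ of $\Aut(X)$. Its inner members satisfy $\theta(C)=1$ and $\theta(X_0)\leq Z_0$. Thus
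\[|Y:Y\cap\Inn(X)|\geq p^{k\,d(X_0)}|Z_0|^k>|Z|,\]
and $|\Inn(X)Y|>|X|$.
\end{proof}

The next lemma is a variant of a theorem of M\"uller \cite{Mul79}, and we prove it by Gasch\"utz's method.

\begin{lemma}\label{lemX}
Let $1\neq Z\leq\Phi$. If every automorphism of $X$ that is trivial on $Z$ and on $X/\Phi$ is inner, then $X$ is extraspecial.
\end{lemma}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $X$ contained in $\Phi$, so $Z\leq A$. Put $Y=\{y\in C_X(A):[y,X]\leq A\}$. The hypothesis and (A1) give $D(A,A)=\inn(Y)$, and therefore $H^1(X/A,A)\cong Y/A$.

For $y\in Y$ the subgroup $\langle y\rangle A$ is abelian and normal, so $Y\cap\Phi=A$. Thus $Y/A$ is central in $X/A$ and meets $\Phi(X/A)$ trivially. It follows that $Y/A$ is elementary abelian and that $X/A=X_1/A\times Y/A$ for some subgroup $X_1$. By \eqref{eqProd},
\begin{equation}\label{eqY}
|Y/A|=|H^1(X_1/A,A)|\cdot|\Hom(Y/A,Z)|.
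\end{equation}
The last factor is at least $|Y/A|$, so $H^1(X_1/A,A)=0$.

This has two consequences. First, by (G1) there is a complement $K$ to $A$ in $X_1$. Second, every $y\in Y$ acts on $X_1$ as some element of $A$ does, so $Y=Y_1A$ with $Y_1=C_Y(X_1)$. Note that $Y_1\cap A=Z$. Now $Y_1K$ is a subgroup with $Y_1KA=X$, and $A\leq\Phi$ forces $X=Y_1K$. Hence
\[|X|\leq|Z|\,|Y:A|\,|X_1:A|=|Z|\,|X:A|,\]
that is, $A=Z$. Then $H^1(X_1/Z,Z)=0$ gives $X_1=Z$. So $X=Y$ and $\Phi=Z$, and \eqref{eqY} shows that $|Z|=p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propOrder}]
The centre $Z(P)$ is elementary abelian by Lemmas \ref{lemW} and \ref{lemExc}a), and $|P|\geq p^4$ by Lemma \ref{lemSmall}b). If $X$ is elementary abelian or extraspecial, then the claims follow from Lemma \ref{lemExc}a) and (G2). If $Z(P)\not\leq\Phi(P)$, then they follow from Lemma \ref{lemExc}b) applied to $P$. We may therefore assume that $X$ is neither abelian nor extraspecial, and that $Z(P)\leq\Phi(P)$. In particular, $P$ is non-abelian.

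Consider the normal subgroups $I=\Inn(X)$ and $M=W(X)$ of $P$; recall that $Z(P)\leq M$. If $M\leq I$, put $M_0=M$. Otherwise let $M_0$ be a normal subgroup of $P$ with $M\cap I\leq M_0<M$ and $|M:M_0|=p$. In both cases set
\[L=IM_0\quad\text{and}\quad Q=P/L.\]
Then $L$ centralises $M$ and $L\cap M=M_0$.

We claim that $C_Q(M)\neq1$. If $M\not\leq I$, then $ML/L$ is non-trivial and centralises $M$. If $M\leq I$, then $W(X)$ is trivial on $X/\Phi(X)$, which forces $Z(X)\leq\Phi(X)$. Lemma \ref{lemX} then provides a non-inner automorphism of $X$ that is trivial on $Z(X)$ and on $X/\Phi(X)$. It lies in $P\setminus L$ and centralises $M$. This proves the claim, and Lemma \ref{lemEps}a) gives $\eps(Q,M)\geq0$.

Next, every $\alpha_c$ with $c\in Z^1(Q,M)$ is an automorphism of $P$. Suppose that $m\neq1$ lies in its kernel. Then $m=c(m)^{-1}\in M\setminus M_0$. Since $mL$ is central in $Q$, we have $m\in Z(P)$ by (A3). So $M=M_0\times\langle m\rangle$ as a module. Composing $c$ with the projection onto $\langle m\rangle$ gives a homomorphism $P\to\langle m\rangle$ that is non-trivial on $m$. This contradicts $Z(P)\leq\Phi(P)$.

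Thus $D=D(L,M)$ has order $|M|\,p^{\eps(Q,M)}$. Lemma \ref{lemW} shows that $C_P(L)=M$, so $D\cap\Inn(P)=\inn(M)$. The $p$-subgroup $S=\Inn(P)D$ of $\Aut(P)$ therefore has order
\[|S|=|P|\,p^{\eps(Q,M)}\geq|P|.\]

Now assume that $|X|=|P|=|\Sy(P)|$. Then $\eps(Q,M)=0$ and $S$ is a Sylow $p$-subgroup of $\Aut(P)$. Moreover, $Z(X)\leq\Phi(X)$ by Lemma \ref{lemExc}b). We prove two further statements.

(1) \emph{The group $P/M$ is not cyclic.} Otherwise $C_P(M)$ is abelian. It contains $I$, so $X$ has class $2$. As $Z(X)$ is elementary abelian, $p$-th powers in $X$ are central, and so $\Phi(X)=Z(X)$. With $d=d(X)\geq2$ and $|Z(X)|=p^z$ we obtain $p^{dz}=|M|<|P|=|X|=p^{d+z}$. Hence $z=1$ and $X$ is extraspecial, which we excluded.

(2) \emph{We have $Z(P)\leq L$.} Every element of $S$ leaves $I$ invariant, and $S$ contains $W(P)\cong\Hom(P/\Phi(P),Z(P))$. If $I\not\leq\Phi(P)$, this forces $Z(P)\leq I$. Now let $I\leq\Phi(P)$, and suppose that $b\in Z(P)\setminus L$. Then $M=M_0\times\langle b\rangle$ as a module, and $M_0\neq1$ because $|M|\geq p^2$. Therefore
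\[0=\eps(Q,M)=\eps(Q,M_0)+d(Q)-1\geq d(Q)-1.\]
So $Q$ is cyclic. As $L\leq\Phi(P)M$, the group $P/M$ is cyclic too, contrary to (1).

By (2), the group $S$ acts trivially on $Z(P)$ and on $P/M\Phi(P)$. It therefore centralises the subgroup $\Hom(P/M\Phi(P),Z(P))$ of $W(P)$. By (1), this subgroup has order at least $|Z(P)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMono}a)]
The group $P$ is not small, so all groups $\Sy^n(P)$ have order at least $p^4$ by Lemma \ref{lemSmall}b). By induction, Proposition \ref{propOrder} applies to each of them, and this gives the first two claims. If $t\geq2$ consecutive terms $X_1,\ldots,X_t$ have order $p^m$, then $|Z(X_j)|\geq p^{2^{j-2}}$ for $2\leq j\leq t$. Hence $2^{t-2}\leq m$.
\end{proof}

\section{Elementary abelian subgroups of maximal rank}\label{secRank}

\noindent Throughout this section, $P$ is a $p$-group whose centre $Z$ is not elementary abelian, and $\Omega=\Omega_1(Z)$. We transport elementary abelian subgroups from $P$ to $\Aut(P)$ without loss of rank, and then study the case in which no rank is gained.

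Let $E$ be an elementary abelian subgroup of $P$ containing $\Omega$, and let $E^P$ be its normal closure. Let $M=M(E)$ be its core, that is, the largest normal subgroup of $P$ contained in $E$. We set
\[L=L(E)=M[E,P],\qquad Q=Q(E)=P/L,\qquad E^+=\inn(E)\,D(L,M).\]
Note that $\Omega\leq M\leq L\leq E^P\leq C_P(M)$.

\begin{lemma}\label{lemPlus}
With this notation, the following hold.
\begin{enumerate}
\item The set $E^+$ is an elementary abelian subgroup of $\Aut(P)$ of rank $\rk(E)+\eps(Q,M)$.
\item If $E\leq L$, then $E=M$.
\item We have $C_Q(M)\neq1$, and hence $\eps(Q,M)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The image of $E$ is central in $Q$, so $\inn(E)$ commutes with $D=D(L,M)$ by (A2) and (A3). Both groups are elementary abelian. We have $\inn(M)\leq D$ by (A1). Conversely, if $e\in E$ and $\inn(e)\in D$, then $\langle e\rangle M$ is normal in $P$, so $e\in M$. Thus $|E^+|=|E:M|\,|D|=|E|\,p^{\eps(Q,M)}$.

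b) If $E\leq L$, then $E^P=M[E^P,P]$. As $P/M$ is nilpotent, $E^P=M$.

c) If $E\neq M$, then $EL/L$ is non-trivial by b). If $E=M$, then $L=M$, and $ZL/L$ is non-trivial. Both subgroups centralise $M$. Now apply Lemma \ref{lemEps}a).
\end{proof}

Let $\EE(P)$ be the set of elementary abelian subgroups of rank $\rk(P)$. Its members contain $\Omega$, so Lemma \ref{lemPlus} proves Theorem \ref{thmMono}b). The next proposition deals with equality. Its part b) recovers $E$ from $E^+$ and is the main tool of Section \ref{secPer}.

\begin{proposition}\label{propKey}
Suppose that $\rk(\Aut(P))=\rk(P)=r$. Let $E\in\EE(P)$, with $M$, $L$, $Q$ as above.
\begin{enumerate}
\item The group $E^+$ has rank $r$ and $\eps(Q,M)=0$. The group $C_Q(M)$ is cyclic, and $M$ is free over every subgroup of order $p$ of $Q$ that is not contained in $C_Q(M)$.
\item If $x\in P$ satisfies $x^p=1$ and $\inn(x)\in E^+$, then $x\in E$.
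\end{enumerate}
\end{proposition}

\begin{proof}
Part a) follows from Lemmas \ref{lemPlus} and \ref{lemEps}c). For b), write $x=ey$ with $e\in E$ and $\inn(y)\in D(L,M)$, and let $c(g)=[y,g]$ be the corresponding cocycle. If $y$ centralises $E$, then so does $x$, and $x\in E$ by maximality of the rank. So suppose that $c(v)\neq1$ for some $v\in E$. We derive a contradiction in three steps.

(1) Let $K=C_P(M)$. The cocycle $c$ restricts to a homomorphism from the cyclic group $K/L$ to $M$. Since $c(v)\neq1$, the element $vL$ generates $K/L$. Hence $|K:L|=p$ and $K=E^P$, and $L$ is the kernel of $c$ on $K$. We have $y\in K$ and $c(y)=1$, so $y\in L$. Also $y\notin M$, because $y$ does not centralise $E$. Finally, $c$ does not lie in the subspace $Z^1(P/K,M)$ of $Z^1(Q,M)$, so
\[\eps(P/K,M)<\eps(Q,M)=0.\]

(2) The subgroup $E_0=E\cap L$ has rank $r-1$ and core $M$. Put $L_0=L(E_0)=M[E_0,P]$. We claim that $K/L_0$ is not cyclic. It is generated by elements of order $p$, so otherwise it has order $p$ and $L_0=L$. Then $L\leq M[L,P]$, so $L=M$, contrary to $y\in L\setminus M$. Lemmas \ref{lemPlus}a) and \ref{lemEps}a) now give
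\[r\geq\rk(E_0^+)=r-1+\eps(P/L_0,M)\geq r-1+\frac{\dim M}{|P:K|}.\]
So $\dim M\leq|P:K|$. By (1) and Lemma \ref{lemEps}b), $M$ is the regular module of $P/K$. Its fixed space $\Omega$ has order $p$. Thus $Z$ is cyclic of order at least $p^2$, and every element of $\Omega$ is a $p$-th power in $Z$.

(3) By (A3) we have $[y,e]\in\Omega$. So $1=(ey)^p=y^p[y,e]^{p(p-1)/2}$, and $y^p\in\Omega$. By (2) there is $y_1\in yZ$ with $y_1^p=1$. This element centralises $E_0\leq L$ but not $v$, so $E_1=E_0\times\langle y_1\rangle$ belongs to $\EE(P)$. Its core $M_1$ contains the normal subgroup $M\times\langle y_1\rangle$. Therefore $v$ acts non-trivially on $M_1$. By a) applied to $E_1$, the module $M_1$ is free over $\langle v\rangle$.

On the other hand, $v$ centralises $M_1\cap E_0$, which has index $p$ in $M_1$. This is only possible if $p=2$ and $\dim M_1=2$. Then $M=\Omega$ has order $2$, and since $M$ is regular for $P/K$, we get $P=K$. So $P/L$ is cyclic. As $L\leq M\Phi(P)$, the group $P/\Omega$ is cyclic too. Hence $P$ is abelian, which contradicts $[y,v]\neq1$.
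\end{proof}

\section{Periodic Sylow sequences}\label{secPer}

\noindent We now apply Proposition \ref{propKey} along a periodic sequence. The following theorem is the last ingredient for our main results.

\begin{theorem}\label{thmNoCycle}
There is no periodic Sylow sequence in which the centre of every term fails to be elementary abelian.
\end{theorem}

Suppose for a contradiction that $P_0$ starts such a sequence. By Lemma \ref{lemPlus} the rank cannot decrease along the sequence, so it is constant. Hence Proposition \ref{propKey} applies to every term. Choose $E_0\in\EE(P_0)$. Recursively, let $P_{n+1}$ be a Sylow $p$-subgroup of $\Aut(P_n)$ that contains $E_n^+$, and put $E_{n+1}=E_n^+\in\EE(P_{n+1})$.

Only finitely many isomorphism types of pairs $(P_n,E_n)$ occur, so two of the pairs are isomorphic. We identify these two and keep only the terms between them. After renumbering, the indices are read modulo some $k\geq1$, and we have a cycle of homomorphisms
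\[P_0\xrightarrow{\ \inn\ }P_1\xrightarrow{\ \inn\ }\cdots\xrightarrow{\ \inn\ }P_k=P_0\]
that map $E_n$ into $E_{n+1}$.

Going once round the cycle defines an endomorphism of $P_n$. Let $N_n$ and $T_n$ be the kernel and the image of a sufficiently high power of it. By Fitting's lemma,
\[P_n=N_n\rtimes T_n.\]
The group $N_n$ consists of the elements whose image is eventually trivial. It is the preimage of $N_{n+1}$ under $\inn$. So it contains $Z(P_n)$, and it is invariant under $P_{n+1}$.

We fix $n$ and drop the index, writing $P$, $E$, $N$, $T$, and $Z$, $\Omega$, $M$, $L$, $Q$ as in Section \ref{secRank}. Objects with index $n+1$ carry a hat. Put $F=E\cap N$. As $n$ is arbitrary, what we prove for $P$ also holds for $\hat P$.

\begin{lemma}\label{lemNormal}
With this notation, the following hold.
\begin{enumerate}
\item If $x\in EN$ and $x^p=1$, then $x\in E$. In particular, $F=\{x\in N:x^p=1\}$.
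\item We have $E=F\times(E\cap T)$, and $E$ is normal in $P$.
\item The group $N/F$ is non-trivial and cyclic. Its subgroup of order $p$ lies in $ZF/F$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For large $j$, the image of $x$ in $P_{n+j}$ is the image of an element of $E$, so it lies in $E_{n+j}$. Now apply Proposition \ref{propKey}b) $j$ times.

b) If $e=mt\in E$ with $m\in N$ and $t\in T$, then $t^p=1$ and $t\in EN$. So $t\in E$ by a), which gives the decomposition. Part a) also shows that $N$ normalises $E$ and that $F$ is normal in $P$. Hence all conjugates of $E$ are conjugates under $T$, and $F\leq L\leq E^P\leq FT$.

It follows that $N\cap L=F$, and that the images of $N$ and $T$ in $Q$ intersect trivially. The image of $Z$ is a non-trivial subgroup of the former, and the image of $E$ lies in the latter. Both lie in the cyclic $p$-group $C_Q(M)$. So $E\leq L$, and $E=M$ by Lemma \ref{lemPlus}b).

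c) By b) we have $Q=P/E$, and we identify $N/F$ with $NE/E$. Let $x\in N$ be such that $xE$ has order $p$. Suppose that $x$ does not centralise $E$. Then $E$ is free over $\langle xE\rangle$ by Proposition \ref{propKey}a), so $\langle x\rangle E$ splits over $E$. The coset $xE$ then contains an element of order $p$, contrary to a).

Thus all elements of order $p$ in $N/F$ lie in the cyclic group $C_Q(E)$. Since $ZF/F\neq1$, the group $N/F$ has exactly one subgroup of order $p$, and this lies in $ZF/F$. So $N/F$ is cyclic or generalised quaternion \cite[III.8.2]{Hup67}, and the same holds for $\hat N/\hat F$.

The map $\inn$ induces a homomorphism $N/F\to\hat N/\hat F$. Its kernel contains $ZF/F$. It is also central by (A1), because $\hat E=D(E,E)$. If $N/F$ were generalised quaternion, then the image would be a dihedral group or a four-group, and $\hat N/\hat F$ would have several involutions. Hence $N/F$ is cyclic.
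\end{proof}

From now on let $D=D(E,E)=\hat E$. The group $\hat P$ acts on $N/F$, and $D$ acts trivially. Choose $f\in Z(\hat P)$ of order $p^2$. Then $f\notin D$, while $f^p\in\Omega_1(Z(\hat P))\leq D$. Proposition \ref{propKey}a) and Lemma \ref{lemNormal}, applied to $\hat P$, give the following.
\begin{equation}\label{eqf}
\begin{array}{l}
\text{The groups $C_{\hat P}(D)/D$ and $\hat ND/D$ are cyclic, and}\\
\text{in each of them $fD$ generates the subgroup of order $p$.}
\end{array}
\end{equation}

\begin{lemma}\label{lemMove}
The automorphism $f$ acts non-trivially on $N/F$.
\end{lemma}

\begin{proof}
Write $N=F\langle u\rangle$ and $|N/F|=p^a$. Suppose that $\lambda\colon N\to Z(N)\cap\Phi(P)$ is a $T$-equivariant homomorphism. Then
\[\sigma_\lambda(xt)=\lambda(x)xt\qquad(x\in N,\ t\in T)\]
defines an endomorphism of $P$ that is trivial on $P/\Phi(P)$. So $\sigma_\lambda\in\hat P$. We choose $\lambda$ according to the value of $a$.
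\smallskip

\emph{Case $a\leq2$.} Write $f(g)=\theta(g)g$ with $\theta\in\Hom(P,Z)$. We first show that $\theta(P)\not\leq\Omega$. For $c\in\Hom(P/E,\Omega)$ we have $\alpha_c\in D$, and $f\alpha_c=\alpha_cf$ gives $\theta(c(g))=c(\theta(g))$ for all $g\in P$. If $\theta(P)\leq\Omega\leq E$, then the right-hand side is trivial. As $P\neq E$, this forces $\theta(\Omega)=1$ and hence $f^p=1$, a contradiction.

By Lemma \ref{lemNormal}c) we have $u^p\in ZF$. So $F\langle u^p\rangle$ is an abelian $T$-invariant subgroup of index $p$ in $N$. Let $\lambda$ be the transfer from $N$ to this subgroup. It is $T$-equivariant, its values lie in $Z(N)\cap\Phi(N)\leq Z(N)\cap\Phi(P)$, and $\lambda(z)=z^p$ for $z\in Z$. For $t\in T$, the equation $\sigma_\lambda(f(t))=f(\sigma_\lambda(t))$ reads $\theta(t)^{p+1}t=\theta(t)t$. Hence $\theta(T)\leq\Omega$.

We also have $\theta(F)\leq\Omega$, and $P=F\langle u\rangle T$. So $\theta(u)\notin\Omega=Z\cap F$, that is, $f$ moves $uF$.
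\smallskip

\emph{Case $a\geq3$.} Put $q=p^{a-1}$ and $y=u^{q/p}$. Then $y^p\in ZF$, so $\inn(y)^p\in D$. By \eqref{eqf} we get $\inn(y)\in\langle f\rangle D$. So $\inn(y)$ centralises $\inn(E)\leq D$, that is, $[y,E]\leq Z$. Regard $E$ as an $\F_p\langle u\rangle$-module. It is annihilated by $(u-1)(y-1)=(u-1)^{q/p+1}$, and $q/p+1\leq q-1$. Every $x\in N$ acts on $E$ as a power of $u$, so
\begin{equation}\label{eqNorm}
1+x+\cdots+x^{q-1}=(x-1)^{q-1}\quad\text{annihilates $E$.}
\end{equation}
In particular, $(mu^i)^q=u^{iq}$ for $m\in F$. Therefore $\lambda(x)=x^q$ is a $T$-equivariant homomorphism on $N$. Its values lie in $\langle u^q\rangle\leq ZF$, so they centralise $E$ and $N$. They also lie in $\Phi(P)$. Let $\sigma=\sigma_\lambda$.

The automorphism $\sigma$ is trivial on $E=F\times(E\cap T)$. For $c\in Z^1(Q,E)$ and $x\in N$ we have $c(x^q)=1$ by \eqref{eqNorm}, so $c(\sigma(g))=c(g)$ for all $g\in P$. Hence $\sigma$ centralises $D$. It fixes $T$ and acts on $N/F$ as the $(1+q)$-th power map, which has order $p$. So $\sigma\notin D$ and $\sigma^p\in D$. By \eqref{eqf}, the cosets $fD$ and $\sigma D$ generate the same subgroup. Thus $f$ acts non-trivially on $N/F$.
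\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNoCycle}]
By \eqref{eqf} and Lemma \ref{lemMove}, the cyclic $p$-group $\hat N/\hat F\cong\hat ND/D$ acts faithfully on the non-trivial cyclic group $N/F$. Hence $|\hat N/\hat F|<|N/F|$. This holds for every index $n$ modulo $k$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPer}]
The groups $1$ and $\UT_3(p)$ are fixed by $\Sy$, see Lemma \ref{lemSmall}a). Conversely, let $\Sy^k(P)\cong P$. If some term of the Sylow sequence is small, then $P=1$ or $P\cong\UT_3(p)$ by the same lemma. Otherwise all terms have order at least $p^4$. By Theorem \ref{thmNoCycle} one of them has elementary abelian centre. Then the orders are unbounded by Theorem \ref{thmMono}a), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDiv}]
Part a) is in Lemma \ref{lemSmall}a). If $P$ is not small, then no $\Sy^n(P)$ is small by Lemma \ref{lemSmall}b). So no isomorphism type occurs twice, by Theorem \ref{thmPer}. There are only finitely many groups of each order, and b) follows.
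\end{proof}

\appendix

\section{Examples}\label{appEx}

\noindent By Theorem \ref{thmDiv}, the following lines contain all bounded Sylow sequences. An arrow leads from $P$ to $\Sy(P)$, and $X$ is any non-cyclic group of order $p^3$.
\[
\begin{array}{ll}
\text{all }p: & X\to\UT_3(p)\to\UT_3(p)\to\cdots\qquad\text{and}\qquad C_p^2\to C_p\to1,\\[1ex]
p\text{ odd}: & \cdots\to C_{p^3}\to C_{p^2}\to C_p\to1,\\[1ex]
p=2: & C_4\to C_2\to 1,\qquad C_8\to C_2^2\to C_2\to1,\qquad C_{16}\to C_2\times C_4\to D_8\to D_8\to\cdots.
\end{array}
\]

\section{Notation}\label{appNot}

{\small
\noindent\begin{tabular}{@{}lp{12cm}}
$\Sy(P)$ & a Sylow $p$-subgroup of $\Aut(P)$\\
$\UT_n(p)$ & the upper unitriangular $n\times n$ matrices over $\F_p$\\
$\Omega_1(A)$ & the elements $x$ of an abelian $p$-group $A$ with $x^p=1$\\
$\rk(G)$ & the largest rank of an elementary abelian $p$-subgroup of $G$\\
$\EE(P)$ & the elementary abelian subgroups of $P$ of rank $\rk(P)$\\
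$\eps(Q,M)$ & $\dim H^1(Q,M)-\dim H^0(Q,M)$\\
$\alpha_c$ & the endomorphism $g\mapsto c(g)g$ defined by a cocycle $c$\\
$D(L,M)$ & the automorphisms of $P$ that are trivial on $L$ and on $P/M$\\
$W(X)$ & $D(Z(X)\Phi(X),Z(X))$\\
$M(E)$, $L(E)$, $Q(E)$ & the core $M$ of $E$, the subgroup $M[E,P]$, and the quotient of $P$ by the latter\\
$E^+$ & $\inn(E)\,D(L(E),M(E))$
\end{tabular}}

\end{document}
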